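# Addition formulas for Hall–Littlewood polynomials and finite projective geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hall–Littlewood polynomials with parameter $t=1/p$ have a positive product formula for every real $p>1$. It is shown that this can be refined to an addition formula of the kind arising on a $p$-adic group, in arbitrarily many variables, if and only if $p$ is a prime power. More precisely, in sufficiently many variables such a formula for the $r$-th fundamental weight exists if and only if there is a projective geometry of rank $r$ and order $p$. The geometry is recovered from the formula. The same condition is necessary for Macdonald's spherical functions of type $BC$.

## 1. Survey and introduction

Gegenbauer's product formula for the ultraspherical polynomials, normalised by $R_n(1)=1$, reads

$$R_n(\cos\phi)R_n(\cos\psi)=\int_{-1}^1R_n(\cos\phi\cos\psi+u\sin\phi\sin\psi)\,dm(u).\tag{1.1}$$

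It says more than that the product is an average of values of $R_n$. The probability measure $m$ is the same for all $\phi,\psi$, and for fixed $u$ the argument depends on $\phi,\psi$ in a very regular way. Expanding the integrand in an orthogonal basis of $L^2(m)$ gives the addition formula.

Such formulas are usually found on a group, but they tend to hold for parameters for which no group is available. This is so for (1.1), for Koornwinder's formula for the Jacobi polynomials [10], and for Rösler's three continuous series of type $BC$ [19]. For $q$-special functions, Dunkl [4] and Stanton [21] used groups over finite fields, Rahman and Verma [17] treated the continuous $q$-ultraspherical polynomials analytically, and Koelink [9] used the quantum $SU(2)$ group for a two-parameter family of Askey–Wilson polynomials. See [9] for further references.

One may therefore ask whether the group can also be dispensed with in arbitrarily high rank. Edelman's proposal [5] to compute with random matrices over division algebras of any real dimension is in the same spirit. For general Macdonald polynomials even the non-negativity of the structure constants is a conjecture, cf. Gorin and Marcus [8, §2], and we do not settle it. We consider the Hall–Littlewood polynomials. For a prime power $p=1/t$ they are the spherical functions on $GL(N)$ over a local field, see Macdonald [12], [13, Ch. V], and Van Peski [22] for the random matrix point of view. Their structure constants are non-negative for all real $p>1$, see Schwer [20] and Ram [18]. So here positivity is no obstacle.

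We show that the field is nevertheless indispensable. We ask for a formula like (1.1), with a fixed probability space and an argument that is convex in each variable separately, as it is on the group. No group structure and no symmetry of the probability space is assumed. In sufficiently many variables, such a formula for the weight $(1^r)$ exists

- for $r=2$ if and only if $p$ is an integer,
- for $r=3$ if and only if there is a projective plane of order $p$,
- for $r\ge4$ if and only if $p$ is a prime power.

Several ingredients are known in other contexts. The link between matroids and valuations of minors goes back to Dress and Wenzel [3]. The measure (2.3) below describes the pivots of a random subspace, cf. Gnedin and Olshanski [6]. Matroids whose flats of equal rank have equal size are the perfect matroid designs, cf. Welsh [23]. For $r=2$ our condition resembles the integrality condition for exchangeable partitions with a negative parameter, cf. Gnedin and Pitman [7], although we prescribe much less than the distribution of the partition.

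In §2 we recall the polynomials and give the definition of an addition formula. In §3 we identify addition formulas with certain random matroids, and we show by a second moment estimate that their flats have almost deterministic size. The main theorem and its extension to type $BC$ follow in §4.

## 2. Hall–Littlewood polynomials and spherical functions on $GL(N)$

In this section we fix the notation and derive the product formula from which we start. The reference is [13, Ch. III, V].

Fix $0<t<1$, put $p=1/t$, and write $[N]=\{1,\dots,N\}$. For $\mu\in\mathbb Z^N$ and $I\subset[N]$ put $\mu_I=\sum_{i\in I}\mu_i$, $|\mu|=\mu_{[N]}$ and $n(\mu)=\sum(i-1)\mu_i$. Let $\mu^+$ be the decreasing rearrangement of $\mu$, $1_I$ the indicator vector of $I$, and $\epsilon_i=1_{\{i\}}$. For $\alpha\in\mathbb Z^N$ define

$$F_\alpha(x)=t^{-n(\alpha)}\prod_{i=1}^N\frac{1-t}{1-t^i}\ \sum_{w\in S_N}w\Bigl(x^\alpha\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Bigr).\tag{2.1}$$

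For decreasing $\lambda$, $R_\lambda=F_\lambda$ is the Hall–Littlewood polynomial normalised to be $1$ at $(1,t,\dots,t^{N-1})$. The $R_\lambda$ form a basis of the symmetric Laurent polynomials, and $R_{(1^r)}$ is a multiple of the elementary symmetric polynomial $e_r$.

If $\alpha_{i+1}=\alpha_i+1$, then $F_\alpha$ is unchanged when $\alpha_i$ and $\alpha_{i+1}$ are interchanged. Indeed, $(x_{i+1}-tx_i)(x_i-tx_{i+1})$ is symmetric in $x_i,x_{i+1}$, so the terms of the difference cancel in pairs. For decreasing $\mu$, the vector $\mu+1_B$ can be sorted by such interchanges. Multiplying (2.1) by $e_r$ thus gives the Pieri rule in the form

$$R_\mu R_{(1^r)}=\sum_{B\subset[N],\ |B|=r}\pi_{N,r}(B)\,R_{(\mu+1_B)^+},\tag{2.2}$$

with the probability measure

$$\pi_{N,r}(B)=\frac{t^{\sum_{i\in B}(i-1)}}{e_r(1,t,\dots,t^{N-1})}.\tag{2.3}$$

Suppose for the moment that $p$ is a prime power. Take a local field with ring of integers $\mathcal O$, uniformiser $\varpi$ and residue field of order $p$, and put $K=GL(N,\mathcal O)$. Each invertible matrix lies in exactly one double coset $K\varpi^{-\lambda}K$ with $\lambda$ decreasing, and $-(\lambda_1+\dots+\lambda_m)$ is the least valuation of its $m\times m$ minors. The spherical functions take the value $R_\lambda(x)$ on this double coset. Their product formula is

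$$R_{\mu^+}(x)R_\nu(x)=\int_KR_{\lambda(\mu,u)}(x)\,du,\qquad \mu\in\mathbb Z^N,\tag{2.4}$$

where $\lambda(\mu,u)$ labels the double coset of $\varpi^{-\mu}u\varpi^{-\nu}$. Explicitly,

$$\lambda_1+\dots+\lambda_m=\max_{|I|=|J|=m}\bigl(\mu_I+\nu_J-\operatorname{val}\det u_{IJ}\bigr).\tag{2.5}$$

This is the analogue of the argument in (1.1). For general $t$ we keep only a weak consequence of (2.5).

**Definition 2.1.** Let $\nu\in\mathbb Z^N$ be decreasing. An *addition formula of type $\nu$* is a family of random decreasing vectors $\lambda(\mu)\in\mathbb Z^N$, $\mu\in\mathbb Z^N$, on one probability space $\Omega$, each taking finitely many values, such that

(i) $R_{\mu^+}R_\nu=\mathbb E\,R_{\lambda(\mu)}$ for all $\mu$;

(ii) the sums $S_m(\mu)=\lambda_1(\mu)+\dots+\lambda_m(\mu)$ satisfy $2S_m(\mu)\le S_m(\mu+\epsilon_i)+S_m(\mu-\epsilon_i)$ for all $m,\mu,i$.

As for (1.1), the expanded form of the formula is obtained by developing $R_{\lambda(\mu)}$ in an orthonormal basis of $L^2(\Omega)$ containing $1$. Then (i) gives the constant term.

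*Remark 2.2.* Condition (i) alone just says that the structure constants are non-negative, so it can be met for every $t$. For $\nu=(1^r)$ the choice $\lambda(\mu)=(\mu^++1_B)^+$ even has convex partial sums on each Weyl chamber. The content of (ii) is that convexity persists across the walls.

## 3. The matroid of an addition formula

From now on $\nu=(1^r)$ with $1\le r<N$. We first describe all addition formulas of this type, and then study them for large $N$.

We use Whitney's rank axioms, cf. Oxley [16, Ch. 1]. A function $\rho$ on the subsets of $[N]$ is the rank function of a matroid if and only if $\rho(\emptyset)=0$, $\rho(I\cup a)-\rho(I)\in\{0,1\}$, and

$$\rho(I\cup a)=\rho(I\cup b)=\rho(I)\ \Longrightarrow\ \rho(I\cup\{a,b\})=\rho(I).\tag{3.1}$$

Given an ordering of $[N]$ with initial segments $I_0\subset I_1\subset\dots\subset I_N$, the *jump set* is $\{m:\rho(I_m)>\rho(I_{m-1})\}$. Call a random matroid of rank $r$ on $[N]$ *admissible* if for every fixed ordering its jump set has distribution $\pi_{N,r}$.

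**Proposition 3.1.** *The addition formulas of type $(1^r)$ are, up to null sets, precisely the families given by*

$$S_m(\mu)=\max_{|I|=m}\bigl(\mu_I+\rho(I)\bigr),\tag{3.2}$$

*where $\rho$ is the rank function of an admissible random matroid.*

*Proof.* Let an admissible matroid be given. For each $\mu$ fix an ordering along which $\mu$ decreases. Let $B$ be the basis formed by the elements at which the rank jumps, and put $\lambda=\lambda(\mu)=(\mu+1_B)^+$. Then (i) holds by (2.2).

We check (3.2), which implies (ii). Since $S_m(\mu)=\max_{|I|=m}(\mu_I+|B\cap I|)$ and $|B\cap I|\le\rho(I)$, the left hand side is at most the right hand side. For $c\in\mathbb Z$ put $U=\{i:\mu_i\ge c\}$. Then $\rho(U)=|B\cap U|$ and $\rho(I)\le\rho(U)+|I\setminus U|$. Hence for $|I|=m$,

$$\mu_I+\rho(I)\le mc+\sum_i(\mu_i-c)_++|B\cap U|=mc+\sum_i(\lambda_i-c)_+ .$$

For $c=\lambda_m$ the last expression equals $S_m(\mu)$. This proves (3.2).

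Conversely, let an addition formula be given. By (i), (2.2) and linear independence, $\lambda(\mu)$ is distributed as $(\mu^++1_B)^+$, where $B$ has distribution $\pi_{N,r}$. So almost surely $\lambda(\mu)-\mu^+$ has $r$ entries $1$ and all other entries $0$. Put

$$D_m(\mu)=S_m(\mu)-(\mu^+_1+\dots+\mu^+_m)\in\{0,\dots,r\}.$$

Say that $\mu$ *separates* $I$ if $\mu_i>\mu_j$ for all $i\in I$, $j\notin I$. In that case $D_m(\mu)$, with $m=|I|$, is distributed as $|B\cap[m]|$.

Let $\mu$ separate $I$ and let $i\in I$. The sequence $D_m(\mu+k\epsilon_i)$, $k\ge0$, is convex and bounded, hence non-increasing. Its expectation does not depend on $k$, so it is almost surely constant. The same holds for $D_m(\mu-k\epsilon_j)$ with $j\notin I$. Any two vectors separating $I$ can be moved to a common one by raising entries in $I$ and lowering entries outside $I$. Thus, outside one null set,

$$\rho(I)=D_{|I|}(\mu)$$

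does not depend on the choice of $\mu$ separating $I$.

Clearly $\rho(\emptyset)=0$ and $\rho([N])=r$. If $\mu$ decreases strictly along a given ordering, then $\rho(I_m)-\rho(I_{m-1})=\lambda_m(\mu)-\mu^+_m$. Hence all increments of $\rho$ are $0$ or $1$, and the jump set has distribution $\pi_{N,r}$.

To prove (3.1), assume its hypothesis for distinct $a,b\notin I$ and put $m=|I|$. Let $\mu$ be $2$ on $I$, $0$ on $\{a,b\}$, and $-2$ elsewhere. Then $\mu$ separates $I$ and $I\cup\{a,b\}$, while $\mu+\epsilon_a$ separates $I\cup a$ and $\mu-\epsilon_a$ separates $I\cup b$. By (ii),

$$2D_{m+1}(\mu)\le1+\rho(I\cup a)+\rho(I\cup b)=1+2D_m(\mu).$$

These are integers, so $\lambda_{m+1}(\mu)=0$. Since $\lambda(\mu)$ is decreasing and $\lambda_{m+2}(\mu)\ge\mu^+_{m+2}=0$, also $\lambda_{m+2}(\mu)=0$. Hence $\rho(I\cup\{a,b\})=D_{m+2}(\mu)=\rho(I)$. So $\rho$ defines an admissible matroid.

It remains to prove (3.2) for the given formula, and we may assume $0<m<N$. The convex sequence $S_m(\mu+k\epsilon_i)$, $k\in\mathbb Z$, has asymptotic slopes $0$ and $1$, so all its increments lie in $[0,1]$. Given $\mu$ and $I$ with $|I|=m$, raise entries in $I$ and lower the others to get $\mu'$ separating $I$. Then

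$$\mu'_I+\rho(I)=S_m(\mu')\le S_m(\mu)+\mu'_I-\mu_I .$$

So the left hand side of (3.2) is at least the right hand side. By the first part of the proof both sides have the same expectation, and they agree almost surely. ∎

Admissibility concerns only one ordering at a time. To get information on a single matroid we let the ordering be random. Write $\sigma(A)=|A|/N$ for $A\subset[N]$. For a matroid $M$ of rank $r$ on $[N]$, let $x_1,\dots,x_N$ be a uniformly random ordering of $[N]$. Let $A_j$ be the event that $\{x_1,\dots,x_j\}$ is independent in $M$, and let $H_j$ be the flat spanned by this set. Averaging over the ordering only, put

$$V(M)=\sum_{j=0}^{r-1}\mathbb E\Bigl[1_{A_j}\bigl(\sigma(H_j)-t^{r-j}\bigr)^2\Bigr].\tag{3.3}$$

**Lemma 3.2.** *An admissible random matroid satisfies $\mathbb E\,V(M)\le\eta_N$, where*

$$\eta_N=r\Bigl(\frac1{2(N-r)}+4t^{N-r}+\frac{2r^2}{N^2}\Bigr).$$

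*Proof.* Take the ordering independent of $M$, so that the jump set still has distribution $\pi_{N,r}$. Fix $j$ and put $n=N-j$, $s=r-j$. The event $A_j$ says that the jump set contains $[j]$. Given $A_j$, the remaining jumps, shifted by $j$, have distribution $\pi_{n,s}$. So the conditional probability that $x_{j+1},\dots,x_{j+l}$ all lie in $H_j$ is

$$\gamma_l=t^{ls}\,\frac{e_s(1,t,\dots,t^{n-l-1})}{e_s(1,t,\dots,t^{n-1})}.$$

In particular

$$\gamma_1=t^s\frac{1-t^{n-s}}{1-t^n}\ge t^s(1-t^{N-r}),\qquad \gamma_2\le t^{2s}.$$

Put $u=(|H_j|-j)/n$. Conditioning first on $M,x_1,\dots,x_j$, we find

$$\gamma_1=\mathbb E[u\mid A_j],\qquad \gamma_2=\mathbb E\Bigl[u^2-\frac{u(1-u)}{n-1}\Bigm|A_j\Bigr].$$

Since $n-1\ge N-r$, it follows that

$$\mathbb E[(u-t^s)^2\mid A_j]\le\frac1{4(N-r)}+2t^{N-r}.$$

Finally $0\le\sigma(H_j)-u=j(1-u)/N\le r/N$. Use $(a+b)^2\le2a^2+2b^2$ and sum over $j$. ∎

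The next proposition concerns one fixed matroid. Put

$$\theta=t^{r-1}(1-t),\qquad [j]_p=1+p+\dots+p^{j-1}=\frac{t^{r-j}-t^r}{\theta}.$$

Call a parallel class $C$ of non-loops *heavy* if $\sigma(C)\ge\theta/2$, and *light* otherwise. The heavy classes are the points of a simple matroid $\Gamma(M)$.

**Proposition 3.3.** *Let $r\ge2$, $0<\delta\le\theta^2/8$ and $V(M)\le\delta^2(\theta/2)^{r-1}$.*

(i) *The light classes together contain at most $\delta N$ elements, and $|\sigma(C)-\theta|\le2\delta$ for each heavy class $C$.*

(ii) *$\Gamma(M)$ has rank $r$, and the number of points in any of its flats of rank $j$ differs from $[j]_p$ by at most $7\delta/\theta^2$.*

*Proof.* Let $H$ be a flat of $M$ spanned by independent heavy classes $C_1,\dots,C_j$, where $0\le j\le r-1$. The event that $x_i\in C_i$ for all $i\le j$ has probability at least $(\theta/2)^j$. On it $A_j$ holds and $H_j=H$. So (3.3) gives

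$$|\sigma(H)-t^{r-j}|\le\delta .\tag{3.4}$$

For $j=r$ this is trivially true as well. The case $j=0$ concerns the set $L$ of loops. Together with the case $j=1$ it gives $|\sigma(C)-\theta|\le2\delta$ for heavy $C$.

If $x_1$ lies in a light class, then

$$\sigma(H_1)<t^r+\delta+\theta/2\le t^{r-1}-\theta/4 .$$

By the term $j=1$ of (3.3), this has probability at most $16V(M)/\theta^2\le8\delta^2/\theta\le\delta$. This proves (i).

The span $H$ of all heavy classes has $\sigma(H)\ge1-\delta$. If its rank were less than $r$, then (3.4) would give $1-\delta\le t+\delta$. This contradicts $1-t\ge\theta>2\delta$. So $\Gamma(M)$ has rank $r$.

Let a flat of $\Gamma(M)$ of rank $j$ have $k$ points, and let $H$ be its span in $M$. Then $H$ is the union of $L$, these $k$ heavy classes, and some light classes. By (i), (3.4) and $k\le2/\theta$,

$$|k\theta-(t^{r-j}-t^r)|\le2\delta k+3\delta\le7\delta/\theta .$$

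Division by $\theta$ gives (ii). ∎

## 4. Addition formulas and projective geometries

In this section we combine the results of §3 with the coordinatisation theorem for projective spaces. We then pass to type $BC$ and list some questions that remain.

By a *projective geometry of rank $r\ge2$ and order $p$* we mean a finite simple matroid of rank $r$ in which every flat of rank $j$ has $[j]_p$ points. Its lines have $p+1$ points, so $p$ is an integer and $p\ge2$. For $r=2$ there is no further condition.

In a flat of rank $3$ each point lies on $(p^2+p)/p=p+1$ lines. If a line $\ell$ of this flat misses the point, these are exactly the lines joining the point to $\ell$. So any two coplanar lines meet, and our notion is the usual one. For $r=3$ it is a projective plane of order $p$. By the theorems of Veblen–Young and Wedderburn, a finite projective space of dimension at least $3$ with at least three points on each line is a projective space over a finite field, cf. Dembowski [2, §1.4]. Thus for $r\ge4$ a geometry exists if and only if $p$ is a prime power.

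Put $\kappa=1$ if $p$ is an integer, and let $\kappa$ be the distance from $p$ to $\mathbb Z$ otherwise. Since $\eta_N$ decreases to $0$, there is a least integer $N_0=N_0(p,r)>r$ such that

$$\eta_N\le\frac{\kappa^2\theta^4}{64}\Bigl(\frac\theta2\Bigr)^{r-1}\qquad\text{for all }N\ge N_0 .\tag{4.1}$$

**Theorem 4.1.** *Let $p=1/t>1$ be real, $r\ge2$ and $N\ge N_0(p,r)$. The Hall–Littlewood polynomials in $N$ variables have an addition formula of type $(1^r)$ if and only if there is a projective geometry of rank $r$ and order $p$. Explicitly, the condition is that*

- *$p$ is an integer, if $r=2$;*
- *$p$ is the order of a finite projective plane, if $r=3$;*
- *$p$ is a prime power, if $r\ge4$.*

*In particular, addition formulas of all types in any number of variables exist if and only if $p$ is a prime power.*

*Proof.* Suppose there is an addition formula of type $(1^r)$, and put $\delta=\kappa\theta^2/8$. By proposition 3.1, lemma 3.2 and (4.1), some matroid $M$ satisfies $V(M)\le\delta^2(\theta/2)^{r-1}$. By proposition 3.3, $\Gamma(M)$ has rank $r$, and the size of each of its flats of rank $j$ is within $7\kappa/8$ of $[j]_p$. For $j=2$ this is impossible unless $p$ is an integer. Then every $[j]_p$ is an integer, and the flats have exactly these sizes. So $\Gamma(M)$ is a projective geometry.

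Conversely, let $\Gamma$ be such a geometry. Adjoin a loop $0$ with probability $t^r$, and give each point probability $\theta$. A flat of rank $j$, together with $0$, then has probability $t^{r-j}$. Draw $g_1,\dots,g_N$ independently, condition on the event that they span $\Gamma$, and let $\rho(I)$ be the rank of $\{g_i:i\in I\}$. For any ordering, the probability of the jump set $b_1<\dots<b_r$ is proportional to

$$\prod_{j=0}^{r-1}(1-t^{r-j})\,t^{(r-j)(b_{j+1}-b_j-1)},\qquad b_0=0 .$$

This is a constant multiple of $t^{b_1+\dots+b_r}$. So the matroid is admissible, and (3.2) is an addition formula. This direction holds for every $N>r$.

The last statement follows from the case $r=4$ and from (2.4), (2.5). ∎

*Remark 4.2.* (i) The proof also describes all formulas for large $N$. Let $p$ be an integer and fix $0<\delta\le\theta^2/8$. By Markov's inequality, proposition 3.3 applies with probability $1-O(1/N)$. On this event, after deletion of at most $\delta N$ elements, the matroid in (3.2) consists of loops and a projective geometry with each point repeated between $(\theta-2\delta)N$ and $(\theta+2\delta)N$ times.

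(ii) There is no projective plane of order $6$ or $10$, see [1], [11]. So for $t=1/6$ and $t=1/10$ and large $N$ there is an addition formula of type $(1,1)$, but none of type $(1,1,1)$. The prime power conjecture for projective planes is equivalent to the following statement: formulas of type $(1,1,1)$ for all $N$ imply formulas of all types.

(iii) For $r=1$ there is no condition on $p$, since the construction works with $\Gamma$ a single point. For $r=2$ some lower bound on $N$ is needed. Our construction gives a matroid with $l$ loops and $k\ge2$ parallel classes the probability

$$\frac{(p+1)p\cdots(p+2-k)\,(p-1)^{N-l}}{(p^N-1)(p^N-p)} .$$

Admissibility amounts to finitely many rational identities in $p$, which hold for all integers $p\ge2$ and hence identically. The weights are non-negative for real $p\ge N-2$. So a formula of type $(1,1)$ exists whenever $3\le N\le p+2$.

Next we consider Macdonald's spherical functions of type $BC_N$, cf. [12], [14, §10]. They have two further parameters, for which we assume $0<a<1$ and $-1\le b<1$. Put

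$$c(x)=\prod_{i<j}\frac{1-t/(x_ix_j)}{1-1/(x_ix_j)}\prod_i\frac{(1-a/x_i)(1-b/x_i)}{1-x_i^{-2}} ,$$

and $y=s(1,t,\dots,t^{N-1})$ with $s=a^{-1}t^{1-N}$. Carrying out the sum over $S_N$ in Macdonald's formula first, we can write these functions as

$$Q_\lambda(x)=\frac{s^{-|\lambda|}}{c(y)}\sum_{\varepsilon\in\{\pm1\}^N}R_\lambda(x^\varepsilon)\,c(x^\varepsilon),\tag{4.2}$$

where $\lambda$ is a partition. At $x=y$ only the term $\varepsilon=(1,\dots,1)$ is non-zero, so $Q_\lambda(y)=1$. We use the standard fact that $Q_\lambda$ is a non-zero multiple of the hyperoctahedral orbit sum of $x^\lambda$, plus orbit sums that are lower in the dominance order. An addition formula for the $Q_\lambda$ is defined as in definition 2.1, with $\lambda(\mu)$ a partition and $\mu^+$ the decreasing rearrangement of $|\mu_1|,\dots,|\mu_N|$.

**Corollary 4.3.** *Let $r\ge2$ and $N\ge N_0(p,r)$. If the $Q_\lambda$ have an addition formula of type $(1^r)$, then there is a projective geometry of rank $r$ and order $p$. For $(a,b)=(t,-1)$ and for $(a,b)=(t^{1/2},-t^{1/2})$, addition formulas of all types in any number of variables exist if and only if $p$ is a prime power.*

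*Proof.* All exponents in $Q_{(1^r)}$ lie in $\{-1,0,1\}$, and its homogeneous parts have degrees between $-r$ and $r$. The part of degree $r$ is $\gamma R_{(1^r)}$ with $\gamma\neq0$. Let all $\mu_i\ge1$. Then $R_{\mu^+}Q_{(1^r)}$ is a symmetric polynomial, say $\sum d_\lambda R_\lambda$, and (4.2) gives

$$Q_{\mu^+}Q_{(1^r)}=\sum_\lambda s^{|\lambda|-|\mu|}d_\lambda\,Q_\lambda .$$

So the event $E_\mu=\{|\lambda(\mu)|=|\mu|+r\}$ has probability $\gamma s^r\ne0$, independently of $\mu$. Conditionally on $E_\mu$, the vector $\lambda(\mu)$ has the distribution prescribed by (2.2).

The sequence $S_N(\mu+k\epsilon_i)-|\mu|-k$, $k\ge0$, is convex with values in $[-r,r]$, hence non-increasing. Therefore $E_{\mu+\epsilon_i}\subset E_\mu$. Since the probabilities agree, all $E_\mu$ coincide up to null sets. Conditioning on this event gives a family that satisfies definition 2.1 for the $R_\lambda$ on the set $\{\mu:\mu_i\ge1\text{ for all }i\}$.

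The coefficients in (2.2) are invariant under translation by $\mathbf 1=(1,\dots,1)$. So $\lambda(\mu+k\mathbf 1)-k\mathbf 1$ satisfies the definition on $\{\mu:\mu_i>-k\text{ for all }i\}$. For each $\mu$ its values lie in a finite set independent of $k$. A subsequence therefore converges in distribution to an addition formula on $\mathbb Z^N$, and theorem 4.1 applies.

For a prime power $p$, the two special choices of $(a,b)$ give the spherical functions on the split groups $Sp(2N)$ and $SO(2N+1)$ [12]. There $\lambda_1+\dots+\lambda_m$ is again minus the least valuation of the $m\times m$ minors in the defining representation. As in (2.5), it is a maximum of affine functions of $\mu$. ∎

*Remark 4.4.* (i) Definition 2.1 makes sense for Macdonald polynomials with $0<q<1$, but it then fails already for $\nu=(1)$. For decreasing $\mu$, the sequence $D_1(\mu+k\epsilon_1)$ would be convex with values in $\{0,1\}$, hence constant for $k\ge1$. By the Pieri rule [13, Ch. VI, §6] its expectation is a non-constant rational function of $q^k$. An addition formula for $q\ne0$ must therefore have a different shape, as do the formulas in [9], [15], [17].

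(ii) Corollary 4.3 restricts $t$, but not $a$ and $b$. We do not know whether addition formulas in all ranks force these to be the parameters of a $p$-adic group.

(iii) Remark 4.2(i) recovers the geometry of the residue field. It would be interesting to recover the local field itself from formulas of all types. Also, for fixed $r$ and integer $p$, (4.1) gives $N_0(p,r)=O(p^{(r-1)(r+3)})$, and we do not know the true order of the threshold.
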